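# Limits of Sub-Poissonian Photon Statistics for Single Molecule Spectroscopy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We express Mandel's $Q$ parameter through two Bloch vectors, one propagated forward and one backward in time. The relation holds at any laser intensity and for any stationary spectral diffusion process. We use it to minimize $Q$ over all such processes. For Rabi frequency $\Omega\le\Gamma/2$, where $\Gamma$ is the radiative decay rate, the minimum is that of a molecule fixed on resonance. For every $\Omega>\Gamma/\sqrt2$ a moving line can beat Mandel's value $-3/4$. At strong driving the infimum of $1+Q$ is asymptotic to $\pi\Gamma/(8\Omega)$.

PACS: 42.50.Ar, 33.80.-b, 05.40.-a

The photons emitted by a single molecule (SM) in a condensed phase carry two kinds of correlation. The molecule must be excited again after each emission, which makes the photon stream regular. Its transition frequency also wanders, which makes the emission rate fluctuate. Both effects enter the parameter
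$$Q=\frac{\langle n^2\rangle-\langle n\rangle^2}{\langle n\rangle}-1,$$
where $n$ is the number of counts in a time $T$. The question treated here is how negative $Q$ can be when nothing is known about the spectral diffusion except that it is stationary.

For a fixed line on resonance and unit detection efficiency, the long time value is [1,2]
$$Q_{\rm M}=-\frac{6\Omega^2\Gamma^2}{(\Gamma^2+2\Omega^2)^2},$$
with minimum $-3/4$ at $\Omega=\Gamma/\sqrt2$. Barkai, Jung and Silbey [3] related $Q$ to a three time correlation function of a general stationary process. Their theory is semiclassical, assumes a weak field, and gives $Q\ge0$. Generating function methods [4,5] removed these restrictions, and He and Barkai [6] solved the telegraph process exactly. At zero mean detuning they found $Q\ge-3/4$. Later work treats other specified baths, including Ornstein–Uhlenbeck and random jump processes [7] and nonstationary telegraph noise [8]. It is also known that strong frequency sweeps [9] and $\pi$ pulses [10,11] produce nearly deterministic single photons, with an error of order $\Gamma/\Omega$ for a square pulse. These works evaluate $Q$, or the emission probabilities, for a given bath or pulse.

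Here we obtain bounds that hold for all baths at once, with no Markov, Gaussian, ergodic or detailed balance assumption. We first find the exact correction to the semiclassical $Q$ and its sharp range. We then determine the smallest possible $Q$, exactly for $\Omega\le\Gamma/2$ and asymptotically for $\Omega\gg\Gamma$, and show that $-3/4$ fails as a bound for all $\Omega>\Gamma/\sqrt2$. For $\Gamma/2<\Omega\le\Gamma/\sqrt2$ we prove optimality of the fixed line only against weak noise.

The key quantity is the overlap of the Bloch vector with the one generated by the time reversed spectral trajectory. Backward propagation is familiar from the theory of past quantum states [12]. A related representation of the counting variance as a squared norm is known for time independent master equations (see, e.g., [13]).

We take a two level molecule in the rotating wave approximation and set $\Gamma=1$. The detuning $\delta(t)=\omega_{\rm L}-\omega_0-\Delta\omega(t)$ is any measurable stationary process with locally integrable paths, and $\Omega>0$. The excited state population $p$ and the complex coherence $y$ obey
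$$\dot p=\Omega\,{\rm Re}\,y-p,\qquad \dot y=(i\delta-\tfrac12)y+\Omega(\tfrac12-p).\tag{1}$$
The difference $(a,b)$ of two solutions satisfies $\frac{\rm d}{{\rm d}t}(a^2+|b|^2)=-2a^2-|b|^2$. There is therefore a unique bounded solution. It is stationary, and it is the limit of solutions started from the ground state in the remote past. Let $(\tilde p,\tilde y)$ be the bounded solution of
$$-\dot{\tilde p}=\Omega\,{\rm Re}\,\tilde y-\tilde p,\qquad -\dot{\tilde y}=(-i\delta-\tfrac12)\tilde y+\Omega(\tfrac12-\tilde p).\tag{2}$$
Then $\tilde p(-t),\tilde y^*(-t)$ solve Eq. (1) for the process $\delta(-t)$.

Write $y\cdot\tilde y={\rm Re}(y^*\tilde y)$ and define
$$s=\frac{p+\tilde p}2,\quad d=\frac{p-\tilde p}2,\quad r=\frac{y-\tilde y}2,\quad Y^2=\frac{|y|^2+|\tilde y|^2}2,$$
$$\mu=p-p^2-|y|^2,\quad \tilde\mu=\tilde p-\tilde p^2-|\tilde y|^2,\quad k=p+\tilde p-2p\tilde p+2y\cdot\tilde y .$$
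Differentiation gives three equations from which both $\delta$ and $\Omega$ drop out:
$$\dot\mu=p^2-\mu,\qquad -\dot{\tilde\mu}=\tilde p^2-\tilde\mu,\qquad \dot k=-2d.\tag{3}$$
Thus $\mu,\tilde\mu\ge0$. Since $1-k=p\tilde p+(1-p)(1-\tilde p)-2y\cdot\tilde y$, the inequality of arithmetic and geometric means gives $0\le k\le1$. With $X=(\tilde\mu-\mu)/4$, the definitions and Eq. (3) yield
$$\dot X=\tfrac12\left(s-2s^2-2d^2-Y^2\right)=s-\tfrac32s^2-\tfrac12d^2-|r|^2-\tfrac14k,\tag{4}$$
$$k=4s-4s^2-4|r|^2-\mu-\tilde\mu.\tag{5}$$

By stationarity, the time derivative of any $C^1$ function of $p,\tilde p,\mu,\tilde\mu,k$ has zero mean. In particular,
$$I\equiv\langle p\rangle=\langle\tilde p\rangle,\qquad\langle dk\rangle=0,\qquad\langle|y|^2\rangle=\langle p-2p^2\rangle,\tag{6}$$
and the last identity also holds with tildes. The line shape $I$ is positive, since $p\equiv0$ would force $y\equiv0$, contrary to Eq. (1).

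We now count photons with efficiency $\xi$. For a fixed trajectory, the standard quantum counting formulas [1,4] give the mean and the second factorial moment as
$$W=\xi\int_0^Tp\,{\rm d}t,\qquad 2\xi^2\int_0^T{\rm d}t\int_t^T{\rm d}t'\,p(t)\,p(t'|t).$$
Here $p(t'|t)$ solves Eq. (1) starting from the ground state at time $t$. Replacing $p(t'|t)$ by $p(t')$ gives the semiclassical parameter
$$Q_W=\frac{\langle W^2\rangle-\langle W\rangle^2}{\langle W\rangle}\ge0 .$$
The variable used in [3] differs from our $W$ by the boundary term $\xi[p(T)-p(0)]$. Its expansion to lowest order in $\Omega$ gives the three time correlation formula.

Let $(a,b)$ be the difference at time $t'$ between the stationary solution and the restarted one. It starts at $(p(t),y(t))$ and obeys $|a|\le e^{-(t'-t)/2}$. Equations (1) and (2) give
$$\frac{\rm d}{{\rm d}t'}\left[(1-2\tilde p)a+2\tilde y\cdot b\right]=-a ,$$
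so $\int_t^\infty a\,{\rm d}t'=k(t)-\tilde p(t)$. The part of this integral beyond $T$ is at most $2e^{-(T-t)/2}$ in absolute value. Averaging, and using Eq. (6), we obtain the general relation
$$\boxed{\ \left|Q-Q_W-\xi q\right|\le\frac{8\xi}{T},\qquad q=-\frac{2\Phi}{I},\qquad\Phi=\langle sk-p\tilde p\rangle .\ }\tag{7}$$

Both $I$ and $\Phi$ are symmetric in the two Bloch vectors. Moreover, $\int_0^T(p-\tilde p)\,{\rm d}t$ is bounded by Eq. (3). Hence, at any intensity, neither the line shape nor the long time limit of $Q$ distinguishes a bath from its time reverse.

The range of $q$ follows from
$$1+q=\frac{\langle V\rangle}{I},\qquad V=|\tilde y-2\tilde py|^2+4\tilde p^2(p-|y|^2),\tag{8}$$
$$1-q=\frac2I\left\langle sk+2d^2+\tfrac12Y^2\right\rangle.\tag{9}$$
To check Eq. (8), write $V=|\tilde y|^2+2\tilde p^2-2\tilde pk+2p\tilde p$ and use Eq. (6). Equation (9) follows from $p\tilde p=s^2-d^2$ and $\langle\dot X\rangle=0$. Both right hand sides are nonnegative, so $|q|\le1$. At long times the semiclassical value is therefore wrong by at most $\xi$. We show below that neither end of this range can be improved.

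Since $Q\propto\xi$, we now set $\xi=1$. Let $Q_{\min}(\Omega)$ be the infimum of $\liminf_{T\to\infty}Q$ over all stationary processes. Our main result is the following.

**(i)** If $\Omega\le1/2$, every process has $q\ge Q_{\rm M}$, with equality only for $\delta=0$. Hence $Q\ge Q_{\rm M}-8/T$ for all $T$, and $Q_{\min}=Q_{\rm M}$.

**(ii)** If $\Omega>1/\sqrt2$, then $Q_{\min}<-3/4$. If $\Omega\le1/\sqrt2$ and $\delta=\epsilon h(t)$, with $h$ bounded, stationary and nonzero, then $q>Q_{\rm M}$ for all sufficiently small $\epsilon\ne0$.

**(iii)** As $\Omega\to\infty$, $\;\Omega\,(1+Q_{\min})\to\pi/8$.

We begin with an identity valid for all $\Omega$. Put
$$P=\frac{\Omega^2}{1+2\Omega^2},\qquad \eta=3-12P,\qquad g=k+6P^2,\qquad c=1+\eta+\tfrac32g .$$
Then $Q_{\rm M}=-6P(1-2P)$, and the quantity to be bounded is
$$J=\Phi-3P(1-2P)I=\tfrac12I\,(Q_{\rm M}-q).$$
Add to $J$ the vanishing mean of $\frac{\rm d}{{\rm d}t}(gX)=g\dot X+\frac12d(\mu-\tilde\mu)$, using the last form of Eq. (4). Then add and subtract $\eta\langle Ps-s^2-d^2\rangle$. The result is
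$$J=-\langle\Sigma\rangle-\eta\langle Ps-s^2-d^2\rangle+\left\langle(1-\eta-\tfrac12g)d^2-g|r|^2+\tfrac12d(\mu-\tilde\mu)\right\rangle,\tag{10}$$
where
$$\Sigma=cs^2-2ks+\tfrac14gk=c\left(s-\frac kc\right)^2+\frac{3k\,(g-4P)^2}{8c}.\tag{11}$$
The second form uses $cg-4k=\frac32(g-4P)^2$. It shows that $\Sigma\ge0$ when $\eta\ge0$.

The second term of Eq. (10) is controlled by the laser intensity. Square $\dot p+p=\Omega\,{\rm Re}\,y$, average, and use Eq. (6). Doing the same for $\tilde p$ and adding gives
$$\langle Ps-s^2-d^2\rangle=(1-2P)Z^2+\tfrac12P\left\langle({\rm Im}\,y)^2+({\rm Im}\,\tilde y)^2\right\rangle.\tag{12}$$
Here $Z^2=\|\dot s\|^2+\|\dot d\|^2$ and $\|f\|^2=\langle|f|^2\rangle$.

We now prove (i), for which $P\le1/6$. Since $\dot p\le\Omega\sqrt{p(1-p)}-p$, we have
$$p,\tilde p\le m\equiv\frac{P}{1-P}\le\frac65P\le\frac15 .$$
It follows that $\mu,\tilde\mu\le m^2$ and $|d|\le m/2$. By Eq. (3), $\dot\mu$ is an exponentially weighted average of $2p\dot p$ over the past. Thus $\|\dot\mu\|\le2m\|\dot p\|$, and likewise for $\tilde\mu$. Equation (3) also gives $\mu-\tilde\mu=4sd-\dot\mu-\dot{\tilde\mu}$, so
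$$\tfrac12\langle d(\mu-\tilde\mu)\rangle\le\langle2sd^2\rangle+2m\|d\|Z .$$
By Eq. (5), the total coefficient of $d^2$ in the last average of Eq. (10) is now
$$1-\eta-\tfrac12g+2s=12P-2-3P^2+2s^2+\tfrac12(\mu+\tilde\mu)+2|r|^2 .$$
This is at most $12P-1.96+2|r|^2$, because $3(m^2-P^2)<0.04$. Furthermore,
$$g-2d^2\ge6P^2-\tfrac12m^2\ge5P^2,\qquad\eta(1-2P)\ge\tfrac23 .$$
Dropping $\Sigma$ and the last term of Eq. (12), we find
$$J\le(12P-1.96)\|d\|^2+0.4\|d\|Z-\tfrac23Z^2-5P^2\|r\|^2.\tag{13}$$

If $P\le0.15$, the right side is at most $-0.16\|d\|^2+0.4\|d\|Z-\frac23Z^2$, which is negative definite.

If $0.15\le P\le1/6$, set $R=\Omega\|r\|$. Equations (1) and (2) give $\dot s=\Omega\,{\rm Re}\,r-d$, so $\|d\|\le R+Z$. Also $5P^2\|r\|^2=5P(1-2P)R^2\ge R^2/2$. Therefore
$$J\le0.04(R+Z)^2+0.4(R+Z)Z-\tfrac23Z^2-\tfrac12R^2\le-0.46R^2+0.48RZ-0.22Z^2,$$
which is again negative definite.

Thus $J\le0$. Equality requires $Z=0$ and, through the dropped term of Eq. (12), ${\rm Im}\,y=0$. Then $y=p/\Omega$ is a nonzero real constant along each path, and Eq. (1) forces $\delta=0$. Conversely, $\delta=0$ gives $J=0$ and $Q_W=0$. Together with Eq. (7), this proves (i).

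Next consider weak noise, $\delta=\epsilon h$. At $\epsilon=0$ we have $p=P$, $y=y_0\equiv\sqrt{P(1-2P)}$, $g=4P$ and $k=cP$. The variables $p$, ${\rm Re}\,y$, their backward counterparts and $k$ change uniformly by $O(\epsilon^2)$. Hence $\Sigma$, $d^2$, $Z^2$ and $d(\mu-\tilde\mu)$ are $O(\epsilon^4)$. Up to $O(\epsilon^3)$,
$${\rm Im}\,y=\epsilon y_0\int_0^\infty e^{-\tau/2}h(t-\tau)\,{\rm d}\tau,\qquad{\rm Im}\,\tilde y=-\epsilon y_0\int_0^\infty e^{-\tau/2}h(t+\tau)\,{\rm d}\tau .$$
Let $S$ be the spectral measure of $h$, with total mass $\langle h^2\rangle$. Equations (10) and (12) give
$$q-Q_{\rm M}=2\epsilon^2y_0^2\int S({\rm d}\omega)\left[\frac{\eta}{\frac14+\omega^2}+\frac1{(\frac14+\omega^2)^2}\right]+O(\epsilon^4).\tag{14}$$
The bracket is positive at every frequency exactly when $\eta\ge0$, that is, when $\Omega\le1/\sqrt2$. This proves the second statement of (ii). For telegraph noise, Eq. (14) agrees with the second order expansion of the exact zero detuning result of [6].

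To construct processes with small $Q$, we use the known fact that fast frequency modulation reduces the Rabi frequency by a Bessel factor (see, e.g., [14]). Let $B(t)\in[0,\Omega]$ be a nonzero, piecewise continuous amplitude with period $T_0$. Choose $\beta(t)$ with $\Omega J_0(\beta)=B$. Approximating in $L^1$ if necessary, we may take $\beta$ smooth and periodic. Set
$$\delta=\dot\phi_N,\qquad\phi_N(t)=\beta(t)\sin(2\pi Nt/T_0).$$

Removing the phase $e^{i\phi_N}$ from $y$ and $\tilde y$ leaves resonant Bloch equations with complex amplitude $\Omega e^{-i\phi_N}$. As $N\to\infty$ this amplitude converges weakly to $B$. The periodic solutions are bounded and equicontinuous, and the limiting equations have a unique bounded solution. The solutions therefore converge uniformly, and $q$ tends to its value for the resonant amplitude $B(t)$.

A uniformly random time shift makes each $\delta$ stationary. The variance of $W$ is then bounded, so $Q_W\to0$ as $T\to\infty$. Consequently $Q_{\min}\le q[B]$ for every such $B$. Equations (3)–(9) remain valid for a time dependent amplitude.

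For $\Omega>1/\sqrt2$ we may take $B=1/\sqrt2+\epsilon\cos\omega t$ with small $\epsilon$. Adding $\langle\dot X\rangle=0$ to $\Phi-\frac38I$ gives the exact expression
$$\Phi-\tfrac38I=\left\langle(s-\tfrac14)(k-\tfrac52s)+\tfrac12d^2-|r|^2\right\rangle.\tag{15}$$
At $\epsilon=0$ we have $s=1/4$, $k=5/8$ and $d=r=0$, so only the linear response is needed.

Let $D=1-\omega^2+3i\omega/2$ and $y_0^2=1/8$. The response functions of $p$ and $y$ are $y_0(1+i\omega)/D$ and $i\omega/(4D)$. Those of $\tilde p$ and $\tilde y$ are their complex conjugates. To first order, in units of $\epsilon/|D|^2$,
$$s-\tfrac14=y_0(1+\tfrac12\omega^2)\cos\omega t,\qquad k-\tfrac58=y_0(1+2\omega^2)\cos\omega t,$$
$$d=y_0\,\omega(\tfrac12+\omega^2)\sin\omega t,\qquad r=\tfrac14\omega(\omega^2-1)\sin\omega t .$$
Substituting in Eq. (15), with $I=1/4+O(\epsilon^2)$, we find
$$q=-\frac34-\frac{3\epsilon^2(\omega^2-1)(5\omega^2+4)}{16\,(\omega^4+\omega^2/4+1)^2}+O(\epsilon^3).\tag{16}$$
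Any modulation frequency $\omega>1$ gives $q<-3/4$ for small $\epsilon$. This completes (ii).

We turn to strong fields. Let $B$ be a train of square pulses of height $\Omega$ and length $\pi/\Omega$, and let their spacing tend to infinity. During a pulse, up to $O(1/\Omega)$,
$$p=1-\tilde p=\sin^2(\Omega t/2),\qquad y=\tilde y=\tfrac12\sin\Omega t,\qquad V=\tfrac14\sin^2\Omega t .$$
After the pulse $V=0$. Before it, $V=|\tilde y|^2=O(\Omega^{-2})e^t$. Per pulse, $\int p\,{\rm d}t=1+O(1/\Omega)$. Equation (8) therefore gives
$$1+Q_{\min}\le\frac{\pi}{8\Omega}+O(\Omega^{-2}),\tag{17}$$
in line with the pulse calculations of [10,11].

In particular $q$ can approach $-1$. It can also approach $+1$. Two very short $\pi$ pulses separated by $\tau$ give two photons with probability $1-e^{-\tau}$, and none otherwise. Widely spaced pairs thus have $q=2e^{-\tau}-1$. The bound $|q|\le1$ is sharp at both ends.

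It remains to show that no process improves the constant in Eq. (17). Take any sequence of processes with $\Omega\to\infty$ along which $F\equiv1+q$ tends to zero. Sequences on which $F$ stays away from zero satisfy the bound trivially.

We first show that $E\equiv p\tilde p+Y^2$ is small on average. Let $\tilde V$ be $V$ with the two Bloch vectors exchanged, so that $\langle\tilde V\rangle=\langle V\rangle=FI$. From $p-|y|^2\ge p^2$ we get $2p\tilde p\le\sqrt V$. The identity
$$y=(y-2p\tilde y)+2p(\tilde y-2\tilde py)+4p\tilde p\,y$$
and $|y|\le1/2$ then give $|y|\le\sqrt{\tilde V}+3\sqrt V$. By symmetry, both $\langle|y|^2\rangle$ and $\langle|\tilde y|^2\rangle$ are at most $16FI$. Since $4p\tilde p^2\le V+4|y|^2$, we have $\langle p\tilde p^2\rangle\le17FI$. The Cauchy–Schwarz inequality gives $\langle p\tilde p\rangle\le\sqrt{17F}\,I$. Hence $\langle E\rangle=o(I)$.

Write $f_1\simeq f_2$ if $|f_1-f_2|\le CE$, with $C$ depending only on the cutoffs introduced below. We have $k\simeq2s$, $d^2\simeq s^2$ and $X\simeq d(s-\frac12)$. With Eq. (4), this gives
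$$\dot X\simeq\tfrac12s(1-2k),\qquad d\,X\simeq-\tfrac14sk(1-k).$$
For any $G\in C^1[0,1]$ it follows that
$$\frac{\rm d}{{\rm d}t}[G(k)X]\simeq\frac s2\,\frac{\rm d}{{\rm d}k}[k(1-k)G(k)].$$
For small $\kappa>0$ choose
$$\chi(k)=\frac{[\max(k-1+\kappa,0)]^2}{\kappa^2},\qquad G=\frac{1-\chi}{1-k}.$$
This $G$ is $C^1$ on $[0,1]$, and $\chi\le\kappa\chi'$. Averaging gives
$$I=\langle s(\chi+k\chi')\rangle+o(I)\le(1+\kappa)\langle s\chi'\rangle+o(I).\tag{18}$$
Physically, Eq. (18) says that $k$ must come close to $1$ about once per emitted photon.

Each such visit has a cost. Fix a small $\varepsilon>0$. Choose a continuous $f$ with $0\le f(p)\le\sqrt{p(1-p)}$ that vanishes outside $[\varepsilon,1-\varepsilon]$, and put
$$H=\int_0^1f>0,\qquad\Theta(p)=\frac1H\int_0^pf-\frac12 .$$
The mean of $\frac{\rm d}{{\rm d}t}[\chi(k)\Theta(p)]$ vanishes, and $\dot p\le\Omega|y|$. Therefore
$$H\langle2d\,\Theta\chi'\rangle=\langle\chi f\dot p\rangle\le\Omega\langle\chi f|y|\rangle.\tag{19}$$

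On the left of Eq. (19), take $\kappa\le\varepsilon/2$ and use
$$2d\,\Theta-s=p(\Theta-\tfrac12)-\tilde p(\Theta+\tfrac12).$$
The second term is $O(p\tilde p)$. The first vanishes unless $p<1-\varepsilon$. In that case, wherever $\chi'\neq0$, we have $\varepsilon/2\le k-p\le\tilde p+2Y^2$, so $p\le4E/\varepsilon$. Thus $2d\,\Theta\chi'\simeq s\chi'$.

On the right of Eq. (19), note that $k=1$ requires $\tilde p=1-p$, $\tilde y=y$ and $|y|^2=p(1-p)$. At such states $V=p(1-p)\ge f|y|$, and $V$ is bounded away from zero where $f\ne0$. The set of pairs of Bloch vectors is compact. For sufficiently small $\kappa$ we therefore have $\chi f|y|\le(1+\varepsilon)V$ at every state.

Combining these facts with Eqs. (8), (18) and (19),
$$\liminf\Omega F\ge\frac{H}{(1+\kappa)(1+\varepsilon)}.$$
Let $\kappa\to0$ and then $\varepsilon\to0$, with $H\to\int_0^1\sqrt{p(1-p)}\,{\rm d}p=\pi/8$. Since $Q_W\ge0$, this bound and Eq. (17) prove (iii).

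To conclude, the forward and backward Bloch vectors give the exact correction to the semiclassical $Q$ for any stationary spectral diffusion and any intensity. For $\Omega\le\Gamma/2$ no motion of the line, random or engineered, makes the long time count more regular than that of a fixed resonant molecule. The value $-3/4$, which bounds the fixed line and the telegraph result of [6], can be beaten as soon as $\Omega>\Gamma/\sqrt2$. The processes that beat it here are periodic modulations with a random phase, such as an rf Stark field could supply. At large $\Omega$, square $\pi$ pulses are asymptotically optimal among all modulations.

Two questions remain. Equation (14) suggests that (i) extends up to $\Omega=\Gamma/\sqrt2$, but we have not proved this. The exact value of $Q_{\min}$ at finite $\Omega$ above that threshold is also not determined here.
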